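\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\tr{\operatorname{tr}}
\newcommand\osc{\operatornamewithlimits{osc}}

\begin{document}

\title[Diffusions with drift in $L_d$]
{On the strong Markov and strong Feller properties of diffusions with drift in $L_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on Markov quasi-diffusion processes with measurable uniformly elliptic diffusion matrix and drift in $L_d(\mathbb R^d)$. Every such process has a H\"older continuous resolvent and is strong Markov and strong Feller. For some $d_0\in(d/2,d)$ its semigroup is bounded and continuous in $L_{d_0}$ and has a kernel in $L_{d_0/(d_0-1)}$. We obtain the resolvent estimate from one coupling. This estimate implies that the semigroup is analytic in the supremum norm, and analyticity gives the remaining assertions. The parabolic Harnack inequality follows as well. Neither randomized stopping nor the parabolic Aleksandrov estimate is used.
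\end{abstract}

\maketitle

\section{Introduction}

We work in $\bR^d$, $d\ge2$. Two numbers $\delta\in(0,1)$ and $\|b\|\in(0,\infty)$ are fixed, and $\bS_\delta$ stands for the symmetric $d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$.

\begin{assumption}\label{ass}
The functions $a:\bR^d\to\bS_\delta$ and $b:\bR^d\to\bR^d$ are Borel, and the $L_d(\bR^d)$-norm of $b$ is at most $\|b\|$.
\end{assumption}

Our subject is the Markov quasi-diffusion processes corresponding to
$$
L=(1/2)a^{ij}(x)D_{ij}+b^i(x)D_i .
$$
For bounded $b$, strong Markov processes of this kind were constructed by Krylov \cite{Kr73} and later by Bass \cite{Ba}. For $b\in L_d$ the construction is in \cite{KrB}. In general $L$ does not determine the process. The main theorem of Krylov's paper \cite{Kr} says that, nevertheless, \emph{every} such Markov process is regular. Its resolvent is H\"older continuous, it is strong Markov and strong Feller, and its semigroup satisfies $L_p$-estimates for some $p<d$. We restate this as Theorem \ref{main} and give a simpler proof.

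The proof in \cite{Kr} starts from a list of elliptic and parabolic estimates established in \cite{KrA} and \cite{KrB}. Since the strong Markov property is not yet available, the oscillation argument of Krylov and Safonov \cite{KS} is carried out with randomized stopping times, through five lemmas and a passage to the limit. The kernel is then estimated by the method of Lions \cite{Li} and Fabes and Stroock \cite{FS84}, which needs the parabolic Aleksandrov estimate. We know of no other proof. The treatments in \cite{Ya}, \cite{Kr21}, \cite{Kr26} begin with a process that is already strong Markov. The recent alternative proofs of parts of the Krylov--Safonov theory in \cite{Mo}, \cite{Se}, \cite{LM} concern solutions of partial differential equations.

Our argument has two steps, both in Section \ref{secmain}. First, the measures $\lambda R_\lambda(x,\cdot)$ and $\lambda R_\lambda(y,\cdot)$ overlap when $\lambda$ is of order $|x-y|^{-2}$. Coupling them in the resolvent identity bounds the H\"older seminorm of $R_1f$ by a fraction of itself plus a norm of $f$. Second, H\"older continuity and a positive probability of returning near the starting point make the semigroup analytic in the supremum norm. Estimates of $R_{1/t}$ then become estimates of $T_t$. Section \ref{secharnack}, which is not needed for the main theorem, derives the Harnack inequality of \cite{Kr} without the parabolic covering argument used there.

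The tools in these two steps are classical. For maximal coupling see \cite{Lin}. The analyticity argument is a form of Kato's criterion \cite{Ka}. For continuous $a$, analyticity in the supremum norm is known; see \cite{AS}. Analyticity is also used in \cite{KKM} to transfer the strong Feller property from a resolvent to a semigroup.

Sections \ref{secmp} and \ref{secgreen} contain five preliminary lemmas. Their statements are essentially known from \cite{KrA} and \cite{KrB}, but we prove them, so that the argument depends on neither of these papers nor on \cite{Kr}. Beyond standard probability we quote three results: the Brenier--McCann theorem, Gehring's lemma, and the resolvent characterization of analytic semigroups.

Translations and the scalings $x_t\to r^{-1}x_{r^2t}$ preserve Assumption \ref{ass} with the same $\delta$ and $\|b\|$, and we use them freely. We write $B_r(z)$ for open balls, $|\Gamma|$ for Lebesgue measure, and $\|f\|_p$ for the norm in $L_p=L_p(\bR^d)$. The letters $N$ and $c$ denote positive constants that may change from line to line. Unless other parameters are shown, all constants depend only on $d,\delta,\|b\|$. Results of \cite{Kr}, \cite{KrA}, \cite{KrB} are numbered as in the arXiv versions.

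\section{Diffusions and martingale problems}\label{secmp}

As in \cite{Kr}, a \emph{quasi-diffusion process corresponding to $L$} is a continuous time-homogeneous Markov process $X=(x_t,\infty,\mathcal M_t,P_x)$ in $\bR^d$, in the sense of \cite{Dy}, such that
$$
E_x\int_0^t|b(x_s)|\,ds<\infty,\qquad
u(x)=E_xu(x_t)-E_x\int_0^tLu(x_s)\,ds
$$
for all $x$, $t\geq0$ and $u\in C^2_0(\bR^d)$. Put $\cN_t=\sigma(x_s:s\le t)$.

Call a probability measure $P$ on $C([0,\infty),\bR^d)$ a \emph{solution} if $x_0$ is nonrandom, $\int_0^t|b(x_s)|\,ds<\infty$ a.s.\ for all $t$, and
$$
m_t=x_t-x_0-\int_0^tb(x_s)\,ds
$$
is a local martingale with $d\langle m^i,m^j\rangle_t=a^{ij}(x_t)\,dt$. The law of $X$ under each $P_x$ is a solution. Indeed, the Markov property makes $u(x_t)-\int_0^tLu(x_s)\,ds$ a martingale, and one takes $u$ equal to $x^i$ or $x^ix^j$ on large balls.

If $P$ is a solution and $\sigma$ is a stopping time, then, a.s.\ on $\{\sigma<\infty\}$, the regular conditional law of $x_{\sigma+\cdot}$ given $\cN_\sigma$ is a solution for the same $a,b$. This is the usual conditioning property of martingale problems (\cite[Theorem 1.2.10]{SV}, after localization), and it requires no Markov property. We call its use \emph{restarting at $\sigma$}.

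In this section and the next, $P$ is an arbitrary solution. Throughout, $\tau_r$ is the first exit time from $B_r(x_0)$.

We begin with Aleksandrov's estimate \cite[Theorem 1.1]{KrA}. The convex barrier is the one used there; we take it from the following form of the Brenier--McCann theorem \cite[Theorems 2.12 and 4.8]{Vi}. \emph{Let $F,H\ge0$ be bounded and compactly supported, with $\int F=\int H>0$ and $H=0$ outside $B_M(0)$. Then there is a convex $\phi$ on $\bR^d$ with $|D\phi|\le M$ and $H(D\phi)\det D^2\phi=F$ a.e.\ on $\{F>0\}$.} Here $D^2\phi$ is the absolutely continuous part of the Hessian. To have $|D\phi|\le M$ on all of $\bR^d$, one replaces a Brenier potential by the supremum of its affine minorants of slope at most $M$.

\begin{lemma}\label{alex}
For $r>0$ and Borel $f\ge0$,
\begin{equation}\label{eqalex}
E\int_0^{\tau_r}f(x_t)\,dt\le Nr\|f\|_{L_d(B_r(x_0))}.
\end{equation}
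In particular, $\tau_r<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\tau=\tau_r\wedge\inf\{t:t+\int_0^t|b(x_s)|\,ds\ge n\}$ and $\varrho(\Gamma)=E\int_0^\tau I_\Gamma(x_t)\,dt$. The finite measure $\varrho$ is carried by $B_r(x_0)$, and $b\in L_1(\varrho)$. It suffices to show that $\int f\,d\varrho\le Nr$ for continuous compactly supported $f\ge0$ with $\|f\|_d=1$, and then let $n\to\infty$.

Given $\varepsilon>0$, choose a continuous compactly supported $h\ge0$ with $\|h\|_d\le\|b\|+1$ and $\int\big|h-|b|\big|\,d\varrho\le\varepsilon$. Set
$$
F=(2/\delta)^d(f+h)^d,\qquad H(y)=(1+|y|)^{-d}I_{|y|<M},
$$
with $M$ chosen so that $\int H=\int F$. Since $(1+|y|)^{-d}$ is not integrable, $M\le N$. By the inequality between the arithmetic and geometric means, the corresponding $\phi$ satisfies
$$
(\delta/2)\Delta\phi\ge(f+h)(1+|D\phi|)\ge f+h|D\phi|
$$
a.e. By convexity this also holds in the sense of distributions. As $f$ and $h$ are uniformly continuous, a sufficiently fine mollification $\psi$ of $\phi$ satisfies $(\delta/2)\Delta\psi\ge f+h|D\psi|-\varepsilon$. It is convex and $|D\psi|\le M$, so
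$$
L\psi\ge f-M\big|h-|b|\big|-\varepsilon .
$$
It\^o's formula gives $\int L\psi\,d\varrho=E\psi(x_\tau)-\psi(x_0)\le Mr$. Hence $\int f\,d\varrho\le Mr+(M+n)\varepsilon$, and we let $\varepsilon\downarrow0$.
\end{proof}

The next proof follows \cite{KrA} in using Safonov's observation \cite{Sa} that $b$ is small on one of many disjoint annuli.

\begin{lemma}\label{exit}
There are $\kappa\in(0,1)$ and $\nu>0$ such that, for $r,t>0$,
\begin{equation}\label{eqexit}
Ee^{-\tau_r/r^2}\le\kappa,\qquad P(\tau_r\le t)\le Ne^{-\nu r/\sqrt t}.
\end{equation}
\end{lemma}

\begin{proof}
For the first estimate let $r=1$. Cut $B_1(x_0)$ into $K$ concentric annuli of width $2\rho=1/K$. On one of them the $L_d$-norm of $b$ is at most $\|b\|K^{-1/d}$. Restart when the middle sphere of this annulus is reached. It then suffices to bound $k=Ee^{-\tau_\rho}$ for a solution with $\|b\|_{L_d(B_\rho(x_0))}\le\|b\|K^{-1/d}$. It\^o's formula for $e^{-t}|x_t-x_0|^2$ and \eqref{eqalex} give
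$$
\rho^2k\le E\int_0^{\tau_\rho}e^{-t}\big(\tr a+2\rho|b|\big)(x_t)\,dt
\le(d/\delta)(1-k)+N\rho^2K^{-1/d}.
$$
Fix $K$ with $NK^{-1/d}\le1/2$. Then $k\le\kappa:=(d/\delta+\rho^2/2)/(d/\delta+\rho^2)<1$.

Restarting at successive exits from unit balls, we get $Ee^{-\tau_n}\le\kappa^n$. Thus $P(\tau_r\le1)\le e\kappa^{\lfloor r\rfloor}$, and scaling gives the second estimate.
\end{proof}

\section{Green's measures and narrow tubes}\label{secgreen}

The Green's measure of a solution is the probability measure
$$
G(\Gamma)=E\int_0^\infty e^{-t}I_\Gamma(x_t)\,dt .
$$
We use Gehring's lemma in the form of \cite[Proposition 5.1]{GM}. \emph{Let $q>1$, and let $g\ge0$ be locally in $L_q$ and satisfy
\begin{equation}\label{rh}
\|g\|_{L_q(B_r(z))}\le Kr^{d/q-d}\|g\|_{L_1(B_{2r}(z))}
\end{equation}
for all $z$ and $r\le1$. Then $\|g\|_{L_{q_1}(B_{1/2}(z))}\le K_1\|g\|_{L_q(B_1(z))}$ for all $z$, where $q_1>q$ and $K_1$ depend only on $d,q,K$.} Its application below is that of \cite{FS84} and \cite[Theorem 2.3]{KrB}.

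\begin{lemma}\label{green}
For $z\in\bR^d$, $r\le1$ and Borel $f\ge0$,
\begin{equation}\label{local}
\int_{B_r(z)}f\,dG\le Nr^{-1}\|f\|_d\,G(B_{2r}(z)).
\end{equation}
Moreover, there is $d_1\in(d/2,d)$ such that, for $p\in[d_1,\infty]$ and $\lambda>0$,
\begin{equation}\label{lp}
E\int_0^\infty e^{-\lambda t}f(x_t)\,dt\le N\lambda^{d/(2p)-1}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_0=0$. Let $\sigma_n$ be the first time from $\gamma_{n-1}$ on at which $x_t\in\bar B_r(z)$, and $\gamma_n$ the next exit time from $B_{2r}(z)$. Set $S=\sum_nEe^{-\sigma_n}$. The path visits $B_r(z)$ only during the intervals $[\sigma_n,\gamma_n)$. After restarting at $\sigma_n$, the length of such an interval lies between $\tau_r$ and $\tau_{3r}$. By \eqref{eqexit},
\begin{equation}\label{stay}
E\int_0^{\tau_r}e^{-t}\,dt\ge E\int_0^{\tau_r}e^{-t/r^2}\,dt\ge(1-\kappa)r^2 .
\end{equation}
Thus $G(B_{2r}(z))\ge(1-\kappa)r^2S$. On the other hand, by \eqref{eqalex} the left side of \eqref{local} is at most $Nr\|f\|_dS$. This proves \eqref{local}.

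By duality, $G$ has a density $g$ satisfying \eqref{rh} with $q=d/(d-1)$. Gehring's lemma gives $\|g\|_{L_{q_1}(B_{1/2}(z))}\le NG(B_2(z))$. Summing over a fine lattice of points $z$, we get $\|g\|_{q_1}\le N$. Since also $\|g\|_1=1$, \eqref{lp} holds for $\lambda=1$ and $p\ge q_1/(q_1-1)$, a number less than $d$. Scaling gives the other values of $\lambda$.
\end{proof}

An exponent below $d$ lets us find a scale at which the drift is small everywhere. This reduces the support theorem to its classical martingale case.

\begin{lemma}\label{tube}
If $\varepsilon\in(0,1)$ and $v\in\bR^d$, $|v|\le1/\varepsilon$, then
$$
P\big(|x_t-x_0-tv|<\varepsilon\ \text{ for all }t\le1\big)\ge c(\varepsilon).
$$
\end{lemma}

\begin{proof}
\emph{The martingale part.} Let $|w|\le2$, $z_t=m_t-tw$ and $\psi_t=1/4-|z_t|^2$. While $\psi_t>0$, the drift of $\psi_t^2$ equals
$$
4(az_t,z_t)-2\psi_t\tr a+4\psi_t(w,z_t)\ge\delta-N\psi_t\ge-\Lambda\psi_t^2,
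$$
where $\Lambda=N^2/(4\delta)$. So $e^{\Lambda t}\psi_t^2$, stopped when it vanishes, is a submartingale. As $\psi_t\le\psi_0$, the probability that it does not vanish by time $1$ is at least $c_0=e^{-\Lambda}$. After scaling, for any $r>0$,
\begin{equation}\label{mart}
P\big(|m_{r^2t}-rtw|<r/2\ \text{ for all }t\le1\big)\ge c_0 .
\end{equation}

\emph{The choice of scale.} Let $K\ge2/\varepsilon$ be an integer. For $r=K^{-2},K^{-4},\dots,K^{-2K}$ the sets $\{1/(Kr)<|b|\le K/r\}$ are disjoint. Fix an $r$ for which the $L_d$-norm of $b$ on this set is at most $\|b\|K^{-1/d}$. Also,
$$
\|bI_{|b|>K/r}\|_{d_1}\le(K/r)^{1-d/d_1}\|b\|^{d/d_1}.
$$
Split $|b|$ at the levels $1/(Kr)$ and $K/r$. Apply \eqref{lp} with $\lambda=r^{-2}$ to the three parts, taking $p=\infty$, $d$ and $d_1$ respectively. We obtain
$$
E\int_0^{r^2}|b(x_t)|\,dt\le Nr\big(K^{-1}+K^{-1/d}+K^{1-d/d_1}\big).
$$
Choose $K=K(\varepsilon)$ so that the right side is at most $c_0r/4$. Then, for every solution with these coefficients, the event in \eqref{mart} and the event $\int_0^{r^2}|b(x_t)|\,dt<r/2$ occur together with probability at least $c_0/2$.

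\emph{Iteration.} Put $y_t=x_t-x_0-tv$. On $\{|y_s|<r\}$ restart at time $s$ and take $w=rv-y_s/r$, so that $|w|\le2$. With conditional probability at least $c_0/2$,
$$
|y_{s+r^2t}-(1-t)y_s|<r\quad\text{for all }t\le1 .
$$
In this case $|y|<2r\le\varepsilon$ on $[s,s+r^2]$, and $|y_{s+r^2}|<r$. It remains to take $r^{-2}\le K^{4K}$ such steps, starting from $y_0=0$.
\end{proof}

The last preliminary fact is an instance of the $A_\infty$ property of $G$. The covering argument is the standard one for Muckenhoupt weights \cite{CF}.

\begin{lemma}\label{half}
Let $Q_0$ be a closed cube of side $1/d$ containing $x_0$. If $\Gamma\subset Q_0$ is Borel and $|\Gamma|\ge|Q_0|/2$, then $G(\Gamma)\ge c$.
\end{lemma}

\begin{proof}
Let $r\le1$ and $K\ge2$. Restarting at time $t$ and using Lemma \ref{tube}, we get
$$
P(x_{t+r^2}\in B_r(z))\ge c(K)P(x_t\in B_{Kr}(z)).
$$
Multiplying by $e^{-t}$ and integrating shows that $G$ is doubling: $G(B_{Kr}(z))\le N(K)G(B_r(z))$. Together with \eqref{local}, this gives, for all cubes $Q$ of side at most $1/d$ and all Borel $\Gamma$,
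$$
G(Q\setminus\Gamma)\le N\big(|Q\setminus\Gamma|/|Q|\big)^{1/d}G(Q),
\qquad G(3Q)\le NG(Q).
$$
Call $Q$ \emph{full} if $|Q\cap\Gamma|\ge(1-\eta)|Q|$. For a sufficiently small $\eta>0$, full cubes satisfy
\begin{equation}\label{full}
G(Q\cap\Gamma)\ge G(Q)/2\ge cG(3Q).
\end{equation}

Suppose $Q_0$ is not full. Let $\Gamma'$ be the union of the maximal dyadic subcubes of $Q_0$ that have a full child. These cubes do not overlap, and by maximality none of them is full. By Lebesgue's density theorem they cover almost all of $\Gamma$. Applying \eqref{full} to their full children, we find
$$
|\Gamma|\le(1-\eta)|\Gamma'|,\qquad G(\Gamma)\ge cG(\Gamma').
$$
Replace $\Gamma$ by $\Gamma'$ and repeat. Since initially $|\Gamma|\ge|Q_0|/2$, the cube $Q_0$ becomes full after at most $N$ steps. Thus the original set satisfies $G(\Gamma)\ge cG(Q_0)$. Finally, $G(Q_0)\ge cG(B_1(x_0))\ge c(1-\kappa)$ by doubling and \eqref{stay}.
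\end{proof}

\section{Strong Markov and strong Feller properties of $X$}\label{secmain}

From now on $X$ is any quasi-diffusion process corresponding to $L$, and
$$
T_tf(x)=E_xf(x_t),\qquad R_\lambda f=\int_0^\infty e^{-\lambda t}T_tf\,dt .
$$
Fix $d_0\in(d_1,d)$, for instance the midpoint. The following theorem contains Theorems 4.1, 4.8, 4.12 and Corollaries 4.2, 4.10, 4.11 of \cite{Kr}.

\begin{theorem}\label{main}
There are $\alpha\in(0,1)$, $\mu>0$ and $N$, depending only on $d,\delta,\|b\|$, with the following properties.

{\rm(i)} For $p\in[d_0,\infty]$, $f\in L_p$, $\lambda>0$ and $x,y\in\bR^d$,
\begin{equation}\label{holder}
|R_\lambda f(x)-R_\lambda f(y)|\le N\lambda^{\alpha/2+d/(2p)-1}\|f\|_p|x-y|^\alpha .
\end{equation}

{\rm(ii)} For bounded Borel $f$, the function $T_tf(x)$ is continuous on $(0,\infty)\times\bR^d$. More precisely, for $0<t\le s$,
\begin{equation}\label{feller}
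|T_tf(x)-T_sf(y)|\le N\Big(\frac{|x-y|^\alpha}{t^{\alpha/2}}+\frac{s-t}{t}\Big)\|f\|_\infty .
\end{equation}
The process $(x_t,\bar\cN_{t+},P_x)$ is strong Markov.

{\rm(iii)} For $p\in[d_0,\infty)$, $t>0$ and Borel $f\ge0$,
\begin{equation}\label{kernel}
T_tf(x)\le Nt^{-d/(2p)}\Big(\int_{\bR^d}e^{-p\mu|x-y|/\sqrt t}f^p(y)\,dy\Big)^{1/p}.
\end{equation}
In particular, $T_t$ has a kernel $p_t(x,\cdot)\in L_{d_0/(d_0-1)}$. Furthermore,
$$
\|T_tf\|_q\le Nt^{(d/2)(1/q-1/p)}\|f\|_p\quad\text{for }q\ge p,
$$
and $T_t$ is a bounded strongly continuous semigroup in $L_p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
By scaling, and by truncation based on \eqref{lp}, it suffices to estimate $u=R_1f$ for bounded $f$ with $\|f\|_p\le1$. By \eqref{lp}, $|u|\le N$. For $\varepsilon>0$ define the finite number
$$
S=\sup_{x,y}\frac{|u(x)-u(y)|}{(|x-y|+\varepsilon)^\alpha},
$$
where $\alpha\in(0,2-d/d_0]$ is chosen below. Take $x,y$ and put $r=|x-y|+\varepsilon$. If $r>1/d$, then $|u(x)-u(y)|\le Nr^\alpha$.

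Otherwise set $\lambda=(dr)^{-2}\ge1$ and $\Pi_x(\Gamma)=\lambda R_\lambda I_\Gamma(x)$. The resolvent identity, which uses only the simple Markov property, reads
$$
u(x)=\int u\,d\Pi_x+R_\lambda(f-u)(x).
$$
By \eqref{lp}, $|R_\lambda(f-u)|\le N\lambda^{d/(2p)-1}+N\lambda^{-1}\le Nr^\alpha$.

The points $x$ and $y$ lie in a common closed cube of side $r$. For any Borel $\Gamma$, either $\Gamma$ or $\Gamma^c$ fills at least half of this cube. Lemma \ref{half}, after scaling, therefore gives
$$
\Pi_x(\Gamma)+\Pi_y(\Gamma^c)\ge c,\quad\text{that is,}\quad
\Pi_y(\Gamma)-\Pi_x(\Gamma)\le1-c .
$$
Hence there are random variables $\xi,\xi'$ with laws $\Pi_x,\Pi_y$ such that $P(\xi\ne\xi')\le1-c$. By \eqref{eqexit}, both $E|\xi-x|$ and $E|\xi'-y|$ are at most $N\lambda^{-1/2}$, so that $E|\xi-\xi'|+\varepsilon\le N_1r$. H\"older's inequality now yields
$$
|Eu(\xi)-Eu(\xi')|\le S\,E\,I_{\xi\ne\xi'}(|\xi-\xi'|+\varepsilon)^\alpha
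\le(1-c)^{1-\alpha}N_1^\alpha\,Sr^\alpha .
$$
Neither $c$ nor $N_1$ depends on $\alpha$. Fix $\alpha$ so small that $\theta:=(1-c)^{1-\alpha}N_1^\alpha<1$. In both cases we have shown that $|u(x)-u(y)|\le(\theta S+N)r^\alpha$. Thus $S\le\theta S+N$, so $S\le N/(1-\theta)$, and we let $\varepsilon\downarrow0$.
\end{proof}

Let $U$ be the space of bounded uniformly continuous complex functions on $\bR^d$ with the supremum norm. For $f\in U$, \eqref{eqexit} shows that $T_tf\to f$ uniformly as $t\downarrow0$. Hence $\lambda R_\lambda f\to f$ uniformly as $\lambda\to\infty$. So $T_tf$ is the uniform limit of $T_t\lambda R_\lambda f=\lambda R_\lambda T_tf$, and it belongs to $U$ by \eqref{holder}. Thus $T_t$ is a strongly continuous contraction semigroup in $U$. Let $A$ be its generator.

We recall the following fact \cite[Theorem II.4.6]{EN}. \emph{If the generator $A$ of a strongly continuous contraction semigroup satisfies $\|(r+is-A)^{-1}\|\le K/|s|$ for all $r>0$ and $s\ne0$, then the semigroup is analytic and $\|AT_t\|\le K_1/t$, where $K_1$ depends only on $K$.}

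\begin{lemma}\label{analytic}
For $t>0$ and $f\in U$ we have $\|AT_tf\|_\infty\le Nt^{-1}\|f\|_\infty$.
\end{lemma}

\begin{proof}
Let $u\in D(A)$, $\|u\|_\infty=1$ and $f=(i-A)u$. We claim that $\|f\|_\infty\ge c$, and we may suppose that $\|f\|_\infty\le1$. Since $u=R_1(f+(1-i)u)$, \eqref{holder} provides $\rho=\rho(d,\delta,\|b\|)>0$ such that $|u(y)-u(x)|\le1$ when $|y-x|<\rho$. By Lemma \ref{tube} with $v=0$ and scaling, $P_x(|x_\pi-x|<\rho)\ge c$ for all $x$. Hence
$$
\|u-T_\pi u\|_\infty\le c+2(1-c)=2-c .
$$
On the other hand, differentiating $e^{-it}T_tu$ gives
$$
u+T_\pi u=\int_0^\pi e^{-it}T_tf\,dt .
$$
Adding the two relations, we get $2\le2-c+\pi\|f\|_\infty$, which proves the claim.

By scaling and complex conjugation, $|s|\,\|u\|_\infty\le N\|(is-A)u\|_\infty$ for all real $s$ and $u\in D(A)$. For $r>0$, contractivity gives $r\|u\|_\infty\le\|(r+is-A)u\|_\infty$. Therefore
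$$
|s|\,\|u\|_\infty\le2N\|(r+is-A)u\|_\infty ,
$$
and the fact recalled above applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii), (iii)}]
Let $f$ be continuous with compact support and $\lambda=1/t$. Then
$$
T_tf=R_\lambda(\lambda-A)T_tf=(\lambda-A)T_tR_\lambda f ,
$$
and the norm of $(\lambda-A)T_t$ in $U$ is at most $N/t$. The first representation and \eqref{holder} with $p=\infty$ give \eqref{feller} for $s=t$. Lemma \ref{analytic} gives $\|T_sf-T_tf\|_\infty\le N\|f\|_\infty(s-t)/t$, which completes \eqref{feller}. The second representation and \eqref{lp} give
\begin{equation}\label{ultra}
\|T_tf\|_\infty\le Nt^{-d/(2d_1)}\|f\|_{d_1}.
\end{equation}
Both \eqref{feller} and \eqref{ultra} are bounds on finite measures, so they extend to Borel $f$. The paths are continuous and $T_t$ preserves continuity of bounded functions. The strong Markov property follows by the usual approximation of a stopping time from above by discrete ones; see \cite[Theorem I.8.11]{BG}.

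To prove \eqref{kernel}, take $t=1$. Put $\Phi(y)=e^{-\mu|x-y|}$ and $k=p/d_1$. The conjugate exponent satisfies $k'\le d_0/(d_0-d_1)$, so we can fix $\mu>0$, independent of $p$, with $k'\mu\le\nu/2$. By H\"older's inequality, \eqref{ultra} and \eqref{eqexit},
$$
T_1f(x)\le\big(T_1[(\Phi f)^k](x)\big)^{1/k}
\big(E_xe^{k'\mu|x_1-x|}\big)^{1/k'}\le N\|\Phi f\|_p .
$$
Scaling gives \eqref{kernel}. The existence of the kernel follows by duality, and the $L_p\to L_q$ bound by Young's inequality for the convolution in \eqref{kernel}.

Finally, if $f$ is continuous with compact support, then $T_tf\to f$ uniformly as $t\downarrow0$. By \eqref{eqexit}, $|T_tf(x)|\le N(f)e^{-\nu|x|}$ for $t\le1$. Hence $T_tf\to f$ in $L_p$. By density and the boundedness of $T_t$, this holds for all $f\in L_p$.
\end{proof}

\begin{remark}
Nothing is lost in the exponent. Suppose that, for some $p_0\in(d/2,d)$, all solutions satisfy
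$$
E\int_0^{\tau_r}f(x_t)\,dt\le Nr^{2-d/p_0}\|f\|_{p_0}.
$$
Used in place of \eqref{eqalex} in the proof of Lemma \ref{green}, this yields \eqref{rh} with $q=p_0/(p_0-1)$. Gehring's lemma then gives $d_1<p_0$, and we may take $d_0=p_0$. The number called $d_0$ in \cite{Kr} is such a $p_0$ by \cite[Theorem 2.7]{KrB}, so Theorem \ref{main} also holds with that number.
\end{remark}

\begin{remark}
Integrating \eqref{kernel} in $t$ and using H\"older's inequality gives the parabolic Aleksandrov estimate for $p\ge d_0$, $p>d/2+1$, as in \cite[Corollary 4.9]{Kr}. Here this estimate is only a consequence of the theorem, and no version of it enters the proof.
\end{remark}

\section{Harnack inequality and H\"older continuity of $X$-caloric functions}\label{secharnack}

Put $C_{T,R}(t,x)=[t,t+T)\times B_R(x)$ and $C_R=C_{R^2,R}$, omitting $(t,x)$ when it is the origin. Following \cite{Kr}, call a bounded Borel function $u$ on $Q\subset\bR^{d+1}$ \emph{caloric} if
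$$
u(t,x)=E_xu(t+\tau,x_\tau)
$$
whenever $(t,x)$ lies in a cylinder $C$ of this form with $\bar C\subset Q$. Here $\tau$ is the first exit time of $(t+s,x_s)$ from $C$.

\begin{lemma}\label{osc}
If $u$ is caloric in $\bar C_r(z)$ and $\rho\in(0,1/2]$, then
$$
\osc_{C_{\rho r}(z)}u\le N\rho^{\alpha/2}\osc_{\bar C_r(z)}u .
$$
\end{lemma}

\begin{proof}
Assume that $r=1$, $z=0$ and $0\le u\le1$. Put $f=u(\rho,\cdot)I_{B_1(0)}$. For $(t,x)\in C_\rho$, the definition with $C=C_{\rho,1}$ and \eqref{eqexit} give
$$
|u(t,x)-T_{\rho-t}f(x)|\le P_x(\tau_{1/2}\le\rho)\le N\rho .
$$
Since $\rho-t\ge\rho/2$, by \eqref{feller} the oscillation of $T_{\rho-t}f(x)$ over $C_\rho$ is at most $N(\rho^{\alpha/2}+\rho)$.
\end{proof}

The following is Theorem 6.1 of \cite{Kr}. The passage from decay of oscillation and a polynomial lower bound to Harnack's inequality is classical; compare \cite{FS86}.

\begin{theorem}
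Let $\theta>1$, and let $u\ge0$ be caloric in $\bar C_{\theta R^2,R}$. Then $u(R^2,0)\le N(\theta)u(0,x)$ for $|x|\le R/2$.
\end{theorem}

\begin{proof}
Let $R=1$, $\rho_0=\min(1/4,\sqrt{\theta-1})$ and $D=C_{\rho_0}(1,0)$. We first show that there is $\beta>0$ such that, for $(t,y)\in D$ and $r\le1/4$,
\begin{equation}\label{ball}
\inf_{B_r(y)}u(t,\cdot)\le Nr^{-\beta}u(0,x).
\end{equation}
Set $r_k=2^{-k-2}$, and let $n\ge0$ be the first index with $r_n\le r$. Go from $x$ to $B_{r_0}(y)$ in time $t-\sum_{k<n}r_k^2\in[11/12,17/16]$. Then, for each $k<n$, go from $B_{r_k}(y)$ to $B_{r_{k+1}}(y)$ in time $r_k^2$. By Lemma \ref{tube} and scaling, each of these moves is made inside $B_1(0)$ with conditional probability at least $c$. Thus
$$
P_x\big(x_t\in B_r(y),\ x_s\in B_1(0)\text{ for all }s\le t\big)\ge c^{n+1}\ge cr^\beta,
$$
and the definition with $C=C_{t,1}$ gives \eqref{ball}.

For $z=(t,y)\in D$ put $\ell(z)=\min\{\rho_0-|y|,(1+\rho_0^2-t)^{1/2}\}$, and let $K=\sup_D\ell^\beta u<\infty$. With $r=\ell(z)/2$ we have $\bar C_r(z)\subset D$ and $\ell\ge r$ on $\bar C_r(z)$. So $0\le u\le Kr^{-\beta}$ there. By \eqref{ball} and Lemma \ref{osc},
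$$
u(z)\le\inf_{B_{\rho r}(y)}u(t,\cdot)+\osc_{C_{\rho r}(z)}u
\le N(\rho r)^{-\beta}u(0,x)+N\rho^{\alpha/2}Kr^{-\beta}.
$$
Hence $K\le N\rho^{-\beta}u(0,x)+N\rho^{\alpha/2}K$. Choosing $\rho$ small, we get $\rho_0^\beta u(1,0)\le K\le Nu(0,x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} W. Arendt and R. Sch\"atzle, \emph{Semigroups generated by elliptic operators in non-divergence form on $C_0(\Omega)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 417--434.

\bibitem{Ba} R. Bass, ``Diffusions and elliptic operators'', Springer, 1998.

\bibitem{BG} R.M. Blumenthal and R.K. Getoor, ``Markov processes and potential theory'', Academic Press, 1968.

\bibitem{CF} R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{Dy} E.B. Dynkin, ``Markov processes'', Springer, 1965.

\bibitem{EN} K.-J. Engel and R. Nagel, ``One-parameter semigroups for linear evolution equations'', Springer, 2000.

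\bibitem{FS84} E.B. Fabes and D.W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984), 997--1016.

\bibitem{FS86} E.B. Fabes and D.W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. 96 (1986), 327--338.

\bibitem{GM} M. Giaquinta and G. Modica, \emph{Regularity results for some classes of higher order non linear elliptic systems}, J. Reine Angew. Math. 311/312 (1979), 145--169.

\bibitem{Ka} T. Kato, \emph{A characterization of holomorphic semigroups}, Proc. Amer. Math. Soc. 25 (1970), 495--498.

\bibitem{Kr73} N.V. Krylov, \emph{On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes}, Math. USSR Izv. 7 (1973), 691--709.

\bibitem{KrA} N.V. Krylov, \emph{On stochastic It\^o processes with drift in $L_d$}, arXiv:2001.03660.

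\bibitem{KrB} N.V. Krylov, \emph{On stochastic equations with drift in $L_d$}, arXiv:2001.04008.

\bibitem{Kr} N.V. Krylov, \emph{On diffusion processes with drift in $L_d$}, arXiv:2001.04950.

\bibitem{Kr21} N.V. Krylov, \emph{On diffusion processes with drift in $L_{d+1}$}, arXiv:2102.11465.

\bibitem{Kr26} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic second-order equations with singular drift}, arXiv:2605.03236.

\bibitem{KS} N.V. Krylov and M.V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.

\bibitem{KKM} S. Kusuoka, K. Kuwae and K. Matsuura, \emph{Equivalence of the strong Feller properties of analytic semigroups and associated resolvents}, arXiv:2111.02013.

\bibitem{Lin} T. Lindvall, ``Lectures on the coupling method'', Wiley, 1992.

\bibitem{Li} P.-L. Lions, \emph{Some recent results in the optimal control of diffusion processes}, in: Stochastic analysis (Katata/Kyoto, 1982), North-Holland, 1984, 333--367.

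\bibitem{LM} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921.

\bibitem{Mo} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, Comm. Partial Differential Equations 44 (2019), 681--690.

\bibitem{Sa} M.V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, 229 (2010), 211--232.

\bibitem{Se} A. Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, ``Multidimensional diffusion processes'', Springer, 1979.

\bibitem{Vi} C. Villani, ``Topics in optimal transportation'', Amer. Math. Soc., 2003.

\bibitem{Ya} T. Yastrzhembskiy, \emph{A note on the strong Feller property of diffusion processes}, arXiv:2001.09919.

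\end{thebibliography}

\end{document}
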